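\documentclass{amsart}

\usepackage{amssymb}

\newcommand\dom{\operatorname{dom}}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\LU{\mathbb L(\mathcal U)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Efimov spaces of small character]
{A short construction of an Efimov space with character less than $\mathfrak s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dow's theorem that $\mathfrak s=\aleph_2$ is
consistent with the existence of a $\mathbb T$-algebra on $2^{<\omega_1}$
whose Stone space is an Efimov space of character $\aleph_1$. The ground
model is only required to satisfy CH.
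\end{abstract}


\maketitle

Efimov asked whether every infinite compact Hausdorff space contains either a
nontrivial converging sequence or a copy of $\beta\omega$. A counterexample is
called an Efimov space. Such spaces exist under a variety of hypotheses, for
instance $\mathfrak b=\mathfrak c$ \cite{DS}. Compact spaces of weight less
than the splitting number $\mathfrak s$ are sequentially compact, so
$\mathfrak s$ is a lower bound for the weight of an Efimov space (see
\cite{BD}). Dow \cite{Dow} proved that it need not be a lower bound for the
character. In his model $\mathfrak s=\aleph_2$, and there is a
$\mathbb T$-algebra on $2^{<\omega_1}$ whose Stone space is Efimov and has
character $\aleph_1$. We give a simpler proof of this result
(Theorem~\ref{main}).

We keep the general plan of \cite{Dow}, which builds on the work of Dow and
Pichardo-Mendoza \cite{DP}. In a finite support iteration, Cohen reals supply
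the generators of the algebra, and Laver posets $\LU$ supply unsplit reals.
Each branch of the tree determines a locally compact topology on $\omega_1$,
and all of these spaces must remain countably compact. The difficulty lies in
choosing the ultrafilters $\cU$. In \cite{Dow} this is done by analyzing the
ways in which $\LU$ could destroy the stationary covering property of a
branch, and then using $\diamondsuit$ to anticipate the branch together with
the relevant names.

Our main observation is that neither the analysis nor the guessing is needed.
It is enough that every sequence in the space of the branch has a $\cU$-limit.
This condition mentions no names, and for all the branches at once it amounts
to meeting $\aleph_1$ dense subsets of $[\omega]^\omega$, so CH suffices. We
also define the algebra on the whole tree by a single formula, and replace the
stationary covering property by a stronger one that is easier to handle at
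limit stages.

\section{Preliminaries and outline}

Ultrafilters on $\omega$ are assumed to be free. A set $S$ splits an infinite
$a\subseteq\omega$ if $a\cap S$ and $a\setminus S$ are infinite, and
$\mathfrak s$ is the least size of a family in which every infinite
$a\subseteq \omega$ finds a set that splits it.

For an ultrafilter $\cU$, the poset $\LU$ of \cite{Blass,JS} is ordered by
inclusion and consists of the trees $T\subseteq\omega^{<\omega}$ with a node
$t$, the stem, such that $t$ is comparable with all nodes of $T$ and
$\{n: s^\frown n\in T\}\in\cU$ whenever $t\subseteq s\in T$. The intersection
of two conditions with the same stem is a condition, so $\LU$ is
$\sigma$-centered. By density, the range of the generic function is infinite
and mod finite contained in each member of $\cU$. Hence no ground model set
splits it.

All iterations have finite support, and their conditions are functions with
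finite domain. We use the basic theory of ccc iterations \cite{Kunen} without
comment, along with the following known fact.

\begin{proposition}[\cite{KT}]\label{branches}
Let $V[G]$ be an extension by an iteration of $\sigma$-centered posets. If
$x\in 2^{\omega_1}\cap V[G]$ and $x\restr\alpha\in V$ for all
$\alpha<\omega_1$, then $x\in V$.
\end{proposition}

\begin{proof}
Suppose $p$ forces that $\dot x$ is a counterexample, and choose
$p_\alpha\le p$ deciding $\dot x\restr\alpha$. The iteration has property K,
so uncountably many $p_\alpha$ are pairwise compatible. The values they decide
have a union $y\in 2^{\omega_1}\cap V$. By the ccc, some generic filter
contains uncountably many of these conditions, and it interprets $\dot x$ as
$y$, a contradiction.
\end{proof}

Members of $2^{<\omega_1}$ are called nodes, and members of $X=2^{\omega_1}$
are called branches. We write $|x|$ for the domain of $x$, and $\Delta(x,y)$
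for the first coordinate at which incomparable $x$ and $y$ differ. For any
indexed family of sets, $a_F$ abbreviates $\bigcup_{\alpha\in F}a_\alpha$.
We use Koszmider's $\mathbb T$-algebras \cite{Kosz} in the form given in
\cite{Dow}.

\begin{definition}
A sequence of sets $\langle a_\alpha:\alpha<\lambda\rangle$ is coherent if for
all $\alpha,\beta<\lambda$ there is a finite $F\subseteq\beta$ such that
$a_\beta\setminus a_F$ is contained in $a_\alpha$ or disjoint from it. It is
proper if no term is covered by finitely many earlier terms.

A $\mathbb T$-algebra on $2^{<\omega_1}$ is a family
$\langle a_\sigma:\sigma\in2^{<\omega_1}\rangle$ of subsets of $\omega$ such
that
\begin{enumerate}
\item $a_\sigma=\emptyset$ unless $|\sigma|$ is a successor,
\item $a_{\sigma^\frown1}=\omega\setminus a_{\sigma^\frown0}$ for every node
$\sigma$,
\item $\langle a_{x\restr(\alpha+1)}:\alpha<\omega_1\rangle$ is proper and
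coherent for every branch $x$.
\end{enumerate}
Its Stone space is that of the Boolean algebra it generates.
\end{definition}

Section~\ref{hit} proves a preservation theorem for one coherent sequence.
Section~\ref{alg} builds a $\mathbb T$-algebra from an assignment of reals to
nodes. In Section~\ref{iter} we assign Cohen reals to the nodes and check that
the preservation theorem applies to every branch. Section~\ref{final} finds
the ultrafilters and completes the proof.

\section{The hitting property of coherent sequences}\label{hit}

By a coherent sequence \emph{on} $\lambda$ we mean a coherent sequence
$\langle A_\alpha:\alpha<\lambda\rangle$ such that
$\alpha\in A_\alpha\subseteq\alpha+1$ for all $\alpha$. In this case
$\beta\in A_\beta\setminus A_F$ for finite $F\subseteq\beta$, so the
alternative that holds in the definition of coherence is determined by whether
$\beta\in A_\alpha$. A set $Z\subseteq\lambda$ is \emph{large} if it is not
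covered by finitely many $A_\alpha$. Largeness is absolute, and it is
unaffected by removing finitely many points.

In this section $\cA=\langle A_\alpha:\alpha<\omega_1\rangle$ is a coherent
sequence on $\omega_1$.

\begin{definition}
We say that $\cA$
\begin{enumerate}
\item is countably compact if every infinite $Z\subseteq\omega_1$ has infinite
intersection with some $A_\alpha$,
\item is $\cU$-compact, for an ultrafilter $\cU$, if for each
$f:\omega\to\omega_1$ there is an $\alpha$ with $f^{-1}[A_\alpha]\in\cU$,
\item has the HP (hitting property) if every large set has a countable subset
that meets all but countably many $A_\alpha$.
\end{enumerate}
\end{definition}

The first two are the usual notions for the topology generated by the
$A_\alpha$ and their complements; $\cU$-compactness is due to Bernstein
\cite{Bern}. The HP is in the spirit of Ostaszewski's construction \cite{Ost}.
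It strengthens the stationary covering property of \cite{DP,Dow}, which says
that $\omega_1\setminus A_S$ is not large for any stationary $S$.

\begin{lemma}\label{cc}
If $\cA$ has the HP, then it is countably compact.
\end{lemma}

\begin{proof}
Let $Z$ be countably infinite. If $Z$ is not large, it has infinite
intersection with one of the finitely many sets that cover it. If $Z$ is
large, then by the HP a single $A_\alpha$ meets each of the countably many
cofinite subsets of $Z$.
\end{proof}

The next lemma is the key to the simplification. Its proof is a rank argument
of the kind introduced in \cite{BaDo} and used for Laver posets in \cite{BH}.

\begin{lemma}\label{limit}
Suppose that $\cA$ is $\cU$-compact, that $\dot z$ is an $\LU$-name for a
countable ordinal, and that $t\in\omega^{<\omega}$. There is a $z<\omega_1$
such that, for each $\alpha$, some condition with stem $t$ forces
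``$\dot z\in A_\alpha\leftrightarrow z\in A_\alpha$''.
\end{lemma}

\begin{proof}
Call $t$ good if there is such a $z$. The stem of a condition that decides
$\dot z$ is good.

Suppose that $t^\frown n$ is good, with witness $f(n)$, for all $n$ in a
member of $\cU$, and let $f(n)=0$ for other $n$. Let $z$ be least with
$f^{-1}[A_z]\in\cU$. We check that $z$ witnesses that $t$ is good. Given
$\alpha$, take a finite $F\subseteq z$ such that $A_z\setminus A_F$ is
contained in $A_\alpha$ or disjoint from it. By minimality,
$f^{-1}[A_z\setminus A_F]\in\cU$. So for all $n$ in a member of $\cU$ we have
$f(n)\in A_\alpha\leftrightarrow z\in A_\alpha$, and some $T_n$ with stem
$t^\frown n$ forces $\dot z\in A_\alpha\leftrightarrow z\in A_\alpha$. The
union of these $T_n$ has stem $t$ and forces the same statement.

Thus if $t$ is not good, then $\{n:t^\frown n\text{ is not good}\}\in\cU$.
Repeating this gives a condition with stem $t$ in which no node extending $t$
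is good. No extension of that condition decides $\dot z$, which is impossible.
\end{proof}

The limit case of the following theorem parallels the corresponding result for
the stationary covering property in \cite{DP}.

\begin{theorem}\label{preserve}
The HP of $\cA$ is preserved by any iteration in which each iterand is forced
to be either Cohen forcing, or $\LU$ for some $\cU$ such that $\cA$ is
$\cU$-compact.
\end{theorem}

\begin{proof}
By induction it suffices to treat a single iterand and a limit stage. In each
case let $\dot Z$ be a name that is forced to be large.

\emph{Cohen forcing.} For each condition $p$, the set
$Z_p=\{\beta:(\exists q\le p)\ q\Vdash\beta\in\dot Z\}$ is large. As there are
only countably many conditions, there is a $\delta<\omega_1$ such that
$Z_p\cap\delta$ meets $A_\alpha$ for all $p$ and all $\alpha\ge\delta$. By
density, $\dot Z\cap\delta$ is forced to meet all these $A_\alpha$.

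\emph{The poset $\LU$.} For finite $F\subseteq\omega_1$, let $\dot z_F$ name an
element of $\dot Z\setminus A_F$, and let $z_{F,t}$ be given by
Lemma~\ref{limit} for $\dot z_F$ and $t$. Then $z_{F,t}\notin A_F$, so for each
$t$ the set $\{z_{F,t}:F\in[\omega_1]^{<\omega}\}$ is large. Applying the HP to
these countably many sets, we get a countable family $\mathcal F$ and a
$\delta<\omega_1$ such that for every $t$ and $\alpha\ge\delta$ there is an
$F\in\mathcal F$ with $z_{F,t}\in A_\alpha$. For this $F$, some condition with
stem $t$ forces $\dot z_F\in A_\alpha$, and that condition is compatible with
all others with stem $t$. Hence $\{\dot z_F:F\in\mathcal F\}$ is forced to meet
$A_\alpha$ for all $\alpha\ge\delta$.

\emph{A limit stage $P_\lambda$.} Assume that $P_\xi$ forces the HP for all
$\xi<\lambda$. For a large regular $\theta$, take a countable
$N\prec H(\theta)$ containing $\cA$, $\dot Z$ and the iteration, and let
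$\delta=N\cap\omega_1$. Given $p\in P_\lambda$ and $\alpha\ge\delta$, we find
an extension of $p$ forcing that $\dot Z\cap\delta$ meets $A_\alpha$. Choose
$\xi\in N\cap\lambda$ with $\dom(p)\cap N\subseteq\xi$, and a generic
$G_\xi\subseteq P_\xi$ containing $p\restr\xi$. The set
\[
Z'=\{\beta:(\exists q\in P_\lambda)\ q\restr\xi\in G_\xi\text{ and }
q\Vdash\beta\in\dot Z\}
\]
is large and belongs to $N[G_\xi]$. By the ccc, $N[G_\xi]$ has the same
countable ordinals and the same members of $P_\lambda$ as $N$. So the HP in
$V[G_\xi]$ and elementarity give a $\beta\in Z'\cap\delta\cap A_\alpha$, with a
witness $q\in N$. Since $\dom(q)\subseteq N$, the domains of $p$ and $q$ meet
only below $\xi$. Their restrictions to $\xi$ both lie in $G_\xi$, so $p$ and
$q$ have a common extension, as required.
\end{proof}

\section{Building $\mathbb T$-algebras from reals}\label{alg}

Fix surjections $g_\alpha:\omega\to\alpha$ for $0<\alpha<\omega_1$; when we
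force, these will be taken from the ground model. Suppose that each node
$\sigma$ has been assigned a real $c_\sigma\in2^\omega$. We define sets
$A_\tau$, for nodes $\tau$ of successor length, by recursion on the length. For
$x\in2^{\le\omega_1}$ and $\beta<|x|$ we write $A^x_\beta$ for
$A_{x\restr(\beta+1)}$. If $|\sigma|=\alpha$ and $i<2$, let
\begin{align*}
r_\sigma(\beta)&=\min\{n:\beta\in A^\sigma_{g_\alpha(n)}\}
 \qquad(\beta<\alpha),\\
A_{\sigma^\frown i}&=\{\alpha\}\cup\{\beta<\alpha:c_\sigma(r_\sigma(\beta))=i\}.
\end{align*}
This is a version of the extension step used in \cite{Dow}. Let
$\cA^x=\langle A^x_\beta:\beta<|x|\rangle$. It depends only on $x$ and the
reals $c_{x\restr\beta}$ for $\beta<|x|$. A subset of $|x|$ is \emph{large for
$x$} if it is large with respect to $\cA^x$.

\begin{lemma}\label{basic}
Let $\sigma$ be a node and let $x\in2^{\le\omega_1}$.
\begin{enumerate}
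\item Each $\beta<|\sigma|$ lies in exactly one of $A_{\sigma^\frown0}$ and
$A_{\sigma^\frown1}$.
\item A set $Z\subseteq|\sigma|$ is large for $\sigma$ if and only if
$r_\sigma[Z]$ is infinite. In that case $Z$ has an infinite subset whose
intersection with each $A^\sigma_\beta$ is finite.
\item $\cA^x$ is a coherent sequence on $|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), note that $r_\sigma$ is bounded on each
$A^\sigma_\beta$, and that each fiber of $r_\sigma$ is contained in some
$A^\sigma_\beta$. For the last assertion take an infinite subset on which
$r_\sigma$ is one-to-one.

For (3), fix $\beta$ and find $F$ by induction on $\alpha$. If
$\alpha\le\beta$, then $F=\{\alpha\}\cap\beta$ works. If $\alpha>\beta$, let
$g_\alpha(n)=\beta$. By induction there is one finite $F\subseteq\beta$ that
works for all of $g_\alpha(0),\dots,g_\alpha(n)$. Then $r_{x\restr\alpha}$ is
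constant on $A^x_\beta\setminus A^x_F$, so this set is contained in
$A^x_\alpha$ or disjoint from it.
\end{proof}

The description of the Stone space in the next proof is Koszmider's
\cite{Kosz}.

\begin{proposition}\label{stone}
Suppose that, for every branch $x$, the set $\omega$ is large for $x$ and
$\cA^x$ is countably compact. Then there is a $\mathbb T$-algebra on
$2^{<\omega_1}$ whose Stone space has no nontrivial converging sequences and
has character $\aleph_1$ at every point.
\end{proposition}

\begin{proof}
For $\tau$ of successor length, let
$b_\tau=\{y\in X:\tau\not\subseteq y\text{ and }\Delta(\tau,y)\in A_\tau\}$,
and let $b_\tau=\emptyset$ for other $\tau$. By Lemma~\ref{basic}(1),
$b_{\sigma^\frown0}$ and $b_{\sigma^\frown1}$ partition $X$. For a branch $x$,
the set $b^x_\alpha=b_{x\restr(\alpha+1)}$ is the preimage of $A^x_\alpha$
under the surjection $\Delta(x,\cdot):X\setminus\{x\}\to\omega_1$. Hence
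$\langle b^x_\alpha:\alpha<\omega_1\rangle$ is proper and coherent. Let
$\mathcal B$ be the algebra of subsets of $X$ generated by the $b_\tau$.

The sets $X\setminus b^x_F$, for finite $F$, form a base for the ultrafilter
$u_x=\{b\in\mathcal B:x\in b\}$. To see this it suffices to consider a
generator $b^y_\alpha$ that contains $x$. Then
$\beta=\Delta(x,y)\in A^y_\alpha$, so for some finite $F\subseteq\beta$,
\[
b^y_\alpha\supseteq b^y_\beta\setminus b^y_F=X\setminus b^x_{F\cup\{\beta\}}.
\]
Given any ultrafilter $u$ of $\mathcal B$, we can choose a branch $x$
recursively so that no $b^x_\alpha$ is in $u$, and then $u=u_x$. Also
$b^x_{\Delta(x,y)}\in u_y\setminus u_x$ when $x\ne y$. So $X$ is the Stone
space of $\mathcal B$. It has character at most $\aleph_1$, and it has no
isolated points because each $A^x_F$ is countable.

Choose branches $d_n$, $n<\omega$, so that every finite node is extended by
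one of them. Given $x$ and a finite $F$, there is an
$m\in\omega\setminus A^x_F$, and any $d_n$ with $\Delta(x,d_n)=m$ lies in
$X\setminus b^x_F$. So the $d_n$ are dense, and $b\mapsto\{n:d_n\in b\}$ embeds
$\mathcal B$ in $\mathcal P(\omega)$. The images of the $b_\tau$ form a
$\mathbb T$-algebra with Stone space $X$.

If points $y_n\ne x$ converge to $x$, then for each $\alpha$ only finitely many
$n$ satisfy $\Delta(x,y_n)\in A^x_\alpha$. Thus $\{\Delta(x,y_n):n<\omega\}$ is
infinite and has finite intersection with every $A^x_\alpha$, contrary to
countable compactness. Since $X$ has neither isolated points nor nontrivial
converging sequences, no point has countable character.
\end{proof}

\section{Preserving the HP for all branches}\label{iter}

Assume CH in $V$. We define an iteration
$\langle P_\xi,\dot Q_\xi:\xi<\omega_2\rangle$, and write $V_\xi$ for
$V[G_\xi]$. Let $E=\{\omega_1\cdot\zeta:\zeta<\omega_2\}$. Unless
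$\xi=\eta+\omega_1$ for some $\eta\in E$, the poset $Q_\xi$ is Cohen forcing
$2^{<\omega}$.

For a node $\sigma$ of $V_{\omega_2}$, let $\eta(\sigma)$ be the least
$\eta\in E$ with $\sigma\in V_\eta$, and put
\[
e(\sigma)=\eta(\sigma)+|\sigma|+1.
\]
Let $c_\sigma$ be the Cohen real added by $Q_{e(\sigma)}$, and define the
sequences $\cA^x$ from these reals as in Section~\ref{alg}. Note that
$e(\sigma)<e(\tau)$ when $\sigma\subsetneq\tau$. If
$x\in2^{\le\omega_1}\cap V_\xi$ and $e(x\restr\beta)<\xi$ for all $\beta<|x|$,
then $\cA^x$ is computed in $V_\xi$ from $x$ and $G_\xi$. In particular:
\begin{itemize}
\item $\cA^\sigma$ and $r_\sigma$ belong to $V_{e(\sigma)}$, the model over
which $c_\sigma$ is Cohen;
\item for $\eta\in E$, the model $V_{\eta+\omega_1}$ computes $\cA^x$ for each
of its members $x$ whose proper initial segments all lie in $V_\eta$.
\end{itemize}
So there is no circularity in the following choice of the remaining iterands.
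For $\eta\in E$, let $Q_{\eta+\omega_1}=\LU$, where $\cU$ is an ultrafilter of
$V_{\eta+\omega_1}$ satisfying, in that model,
\begin{equation}
\cA^x\text{ is $\cU$-compact for every branch }x\in V_\eta.\tag{$*_\eta$}
\end{equation}
If there is no such $\cU$, use Cohen forcing; Lemma~\ref{ultra} will show that
this never happens. The iterands are $\sigma$-centered and of size at most
continuum. Hence CH holds in $V_\xi$ for $\xi<\omega_2$, and
$\mathfrak c=\aleph_2$ in $V_{\omega_2}$.

\begin{lemma}\label{cohen}
Let $x$ be a branch, let $\delta<\omega_1$, and let $Z\in V_{e(x\restr\delta)}$
be large for $x\restr\delta$. Then $Z$ is large for $x$, and $Z$ meets
$A^x_\alpha$ for all $\alpha\ge\delta$.
\end{lemma}

\begin{proof}
We show by induction on $\alpha\ge\delta$ that $Z$ is large for
$x\restr\alpha$. Limit steps are trivial. If $Z$ is large for
$\sigma=x\restr\alpha$, then $r_\sigma[Z]$ is an infinite set in
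$V_{e(\sigma)}$, so $c_\sigma$ takes both values infinitely often on it. Thus
$Z\cap A^x_\alpha$ and $Z\setminus A^x_\alpha$ are both large for $\sigma$.
It follows that $Z$ meets $A^x_\alpha$ and is large for $x\restr(\alpha+1)$.
\end{proof}

For a branch $x$ of $V_{\omega_2}$, let
$\lambda(x)=\sup\{e(x\restr\alpha):\alpha<\omega_1\}$. This ordinal is less
than $\omega_2$ and has cofinality $\omega_1$. Proposition~\ref{branches},
applied over $V_{\lambda(x)}$, shows that $x$, and therefore $\cA^x$, belongs
to $V_{\lambda(x)}$. For $\eta\in E$, the inequality
$\lambda(x)\le\eta+\omega_1$ says that all proper initial segments of $x$ are
in $V_\eta$. By the same proposition, it holds if and only if $x\in V_\eta$.

\begin{lemma}\label{all}
If $x$ is a branch and $\lambda(x)\le\xi\le\omega_2$, then $\cA^x$ has the HP
in $V_\xi$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(x)$, and let $Z\in V_\lambda$ be large for $x$. Take a
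nice $P_\lambda$-name for $Z$, with antichains
$\langle W_\beta:\beta<\omega_1\rangle$. Each $W_\beta$ is countable, hence
contained in some $P_{e(x\restr\alpha)}$. By closing off, we find
$\delta<\omega_1$ such that $W_\beta\subseteq P_{e(x\restr\delta)}$ for all
$\beta<\delta$, and $\min(Z\setminus A^x_F)<\delta$ for all finite
$F\subseteq\delta$. Then $Z\cap\delta$ belongs to $V_{e(x\restr\delta)}$ and is
large for $x\restr\delta$. By Lemma~\ref{cohen} it meets $A^x_\alpha$ for all
$\alpha\ge\delta$. So $\cA^x$ has the HP in $V_\lambda$.

At every stage $\eta+\omega_1\ge\lambda$ with $\eta\in E$ we have
$x\in V_\eta$, so $\cA^x$ is $\cU$-compact for any $\cU$ used there.
Theorem~\ref{preserve}, applied in $V_\lambda$ to the rest of the iteration,
finishes the proof.
\end{proof}

\section{The final model}\label{final}

It remains to find the ultrafilters. The next lemma takes the place of the
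result in \cite{Dow} that a Cohen real makes the Stone space of a suitable
$\mathbb T$-algebra sequentially compact. Cantor schemes are used in a similar
way in \cite{CDS}.

\begin{lemma}\label{dense}
Let $\eta\in E$ and work in $V_{\eta+\omega_1}$. If $\sigma\in V_\eta$ is a
node and $Z\subseteq|\sigma|$ is infinite, then $Z$ has an infinite subset that
is not large for any branch $x\in V_\eta$ extending $\sigma$.
\end{lemma}

\begin{proof}
Suppose not. Let $\mathcal T$ be the set of nodes $\tau\supseteq\sigma$ such
that all proper initial segments of $\tau$ are in $V_\eta$ and $Z$ is large for
$\tau$. Then $\sigma\in\mathcal T$, and $\mathcal T$ is closed under unions of
increasing $\omega$-sequences. We claim that every $\tau\in\mathcal T$ belongs
to $V_\eta$ and has two incomparable extensions in $\mathcal T$.

By Lemma~\ref{basic}(2), there is an infinite $Y\subseteq Z$ that has finite
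intersection with each $A^\tau_\beta$. By assumption, $Y$ is large for some
branch $x\in V_\eta$ extending $\sigma$. If $x$ did not extend $\tau$, then for
$\beta=\Delta(x,\tau)\ge|\sigma|$ we would have
$Y\subseteq A^\tau_\beta\cup A^x_\beta$. Then $Y\setminus A^x_\beta$ would be
finite, contrary to largeness. So $\tau\subseteq x$, and $\tau\in V_\eta$.

By Lemmas~\ref{all} and~\ref{cc}, there is a least $\alpha$ such that
$Y\cap A^x_\alpha$ is infinite, and $\alpha\ge|\tau|$. Let
$\rho=(x\restr\alpha)^\frown(1-x(\alpha))$. The set $Y\cap A^x_\alpha$ is
disjoint from $A^\rho_\alpha$ by Lemma~\ref{basic}(1), and it has finite
intersection with $A^\rho_\beta=A^x_\beta$ for $\beta<\alpha$. Hence $Z$ is
large for $\rho$. It is also large for $x\restr(\alpha+1)$, and the claim
follows.

Now choose $\tau_s\in\mathcal T$, for $s\in2^{<\omega}$, so that
$\tau_{s^\frown0}$ and $\tau_{s^\frown1}$ are incomparable extensions of
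$\tau_s$. This scheme is coded by a real, so it lies in $V_\zeta$ for some
$\zeta$ with $\eta\le\zeta<\eta+\omega_1$. Take $h\in2^\omega$ that is not in
$V_\zeta$. The node $\bigcup_n\tau_{h\restr n}$ is in $\mathcal T$, and hence
in $V_\eta$. But $h$ can be recovered from this node and the scheme, so
$h\in V_\zeta$, a contradiction.
\end{proof}

\begin{lemma}\label{ultra}
For each $\eta\in E$, there is an ultrafilter in $V_{\eta+\omega_1}$ that
satisfies $(*_\eta)$.
\end{lemma}

\begin{proof}
Work in $V_{\eta+\omega_1}$. Consider the pairs $(\sigma,f)$ where
$\sigma\in V_\eta$ is a node and $f:\omega\to|\sigma|$. Say that
$D\subseteq\omega$ handles $(\sigma,f)$ if $f[D]$ is not large for any branch
$x\in V_\eta$ extending $\sigma$. Every infinite $D$ has an infinite subset
that handles $(\sigma,f)$: if $f[D]$ is finite then $D$ itself will do, and
otherwise we apply Lemma~\ref{dense} to $f[D]$. By CH there are $\aleph_1$
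pairs. So there is a mod finite decreasing $\omega_1$-sequence of infinite sets
such that each pair is handled by one of its terms. Let $\cU$ be any
ultrafilter containing these sets.

Given a branch $x\in V_\eta$ and $f:\omega\to\omega_1$, choose a countable
$\gamma$ containing the range of $f$. Some $D\in\cU$ handles
$(x\restr\gamma,f)$, so $f[D]\subseteq A^x_F$ for a finite $F$. Then
$f^{-1}[A^x_\alpha]\in\cU$ for some $\alpha\in F$.
\end{proof}

\begin{theorem}\label{main}
If CH holds, then there is a ccc extension in which
$\mathfrak s=\mathfrak c=\aleph_2$ and there is a $\mathbb T$-algebra on
$2^{<\omega_1}$ whose Stone space is an Efimov space of character $\aleph_1$.
In particular, it is consistent that an Efimov space has character less than
$\mathfrak s$.
\end{theorem}

\begin{proof}
The extension is $V_{\omega_2}$. Any family of $\aleph_1$ subsets of $\omega$
lies in $V_\eta$ for some $\eta\in E$. By Lemma~\ref{ultra},
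$Q_{\eta+\omega_1}$ is of the form $\LU$, and so it adds an infinite set that
no member of the family splits. Hence $\mathfrak s=\mathfrak c=\aleph_2$.

Let $x$ be a branch. Since $A^x_n$ is finite for $n<\omega$, the set $\omega$
is large for $x\restr\omega$, and hence for $x$ by Lemma~\ref{cohen}. By
Lemmas~\ref{all} and~\ref{cc}, $\cA^x$ is countably compact.
Proposition~\ref{stone} now gives a $\mathbb T$-algebra whose Stone space has
character $\aleph_1$ and no nontrivial converging sequences. This space
contains no copy of $\beta\omega$, because $\beta\omega$ has a point of
character $\mathfrak c$ \cite{Pos}.
\end{proof}

\section{The Scarborough--Stone problem}

Scarborough and Stone asked whether products of sequentially compact spaces
must be countably compact. Efimov $\mathbb T$-algebras give counterexamples
\cite{DP}, and the following consequence is drawn in \cite{Dow}. It can be read
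off directly from our sequences $\cA^x$.

\begin{corollary}
In the model of Theorem~\ref{main}, there are first countable, sequentially
compact, zero-dimensional Hausdorff spaces of size $\aleph_1<\mathfrak s$ whose
product is not countably compact.
\end{corollary}

\begin{proof}
For each branch $x$, let $Y_x$ be $\omega_1$ with the topology generated by the
$A^x_\alpha$ and their complements. It is zero-dimensional and Hausdorff. By
coherence, the sets $A^x_\beta\setminus A^x_F$, for finite $F\subseteq\beta$,
form a countable base at $\beta$. If $Z$ is countably infinite and $\beta$ is
least with $Z\cap A^x_\beta$ infinite, then $Z\cap A^x_\beta$ converges to
$\beta$. So $Y_x$ is sequentially compact.

Suppose that the constant functions with values in $\omega$ had an
accumulation point in $\prod_{x\in X}Y_x$. Then there would be an ultrafilter
$\cU$ such that, for every $x$, some $\omega\cap A^x_\alpha$ is in $\cU$.
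However, Lemma~\ref{basic}(1) allows us to choose $x$ recursively so that
$\omega\cap A^x_\alpha\notin\cU$ for all infinite $\alpha$, and $A^x_\alpha$ is
finite when $\alpha$ is finite.
\end{proof}

\end{document}
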